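# A short proof of the He–Van Oystaeyen–Zhang theorem, with coherence for every derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Van Oystaeyen and Zhang proved that certain Ore extensions of graded 2-Calabi–Yau algebras are 3-Calabi–Yau superpotential algebras, and that they are graded coherent under an additional condition on the derivation. We give a short proof, valid over every field, that uses only basic homological algebra, the graded Nakayama lemma and the Hilbert basis theorem. It also removes the additional condition. The main point is that the commutator ideal of the base algebra is a free module and is stable under all derivations.

## 1. The theorem

Let $\Bbbk$ be a field and $V$ a vector space with basis $x_1,\dots,x_n$, where $n\ge2$. Put $x=(x_1,\dots,x_n)^t$, $x_0=z$ and $\widehat V=V\oplus\Bbbk z$. We omit tensor signs in tensor algebras. For an invertible $n\times n$ matrix $M=(m_{ij})$ over $\Bbbk$, set
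$$r=x^tMx,\qquad A=T(V)/\langle r\rangle .$$
For a derivation $\bar\delta$ of $A$, the Ore extension $B=A[z;\bar\delta]$ is obtained by adjoining $z$ subject to $za-az=\bar\delta(a)$. The powers of $z$ are a basis of $B$ as a left and as a right $A$-module.

A connected graded algebra $B$, with enveloping algebra $E=B\otimes B^{\mathrm{op}}$, is *graded 3-Calabi–Yau* if it has a resolution of length 3 by finitely generated graded projective left $E$-modules, $\operatorname{Ext}^i_E(B,E)=0$ for $i\ne3$, and $\operatorname{Ext}^3_E(B,E)$ is isomorphic to a degree shift of $B$ as a right $E$-module. It is *graded coherent* if all its finitely generated graded left ideals and right ideals are finitely presented. As in [HVZ], for $w\in\widehat V^{\otimes3}$ we put $\partial_{x_i}w=(x_i^*\otimes1\otimes1)(w)$.

**Theorem.** *Suppose $M^t=-M$. Let $\delta$ be a degree-one derivation of $T(V)$ with $\delta(r)=0$, let $\bar\delta$ be the induced derivation of $A$, and let $B=A[z;\bar\delta]$ with $\deg z=1$.*

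*(i) $B$ is graded 3-Calabi–Yau.*

*(ii) Put $r_i=zx_i-x_iz-\delta(x_i)$ and*
$$Q=\begin{pmatrix}-1&0\\0&M\end{pmatrix},\qquad w=(z,x_1,\dots,x_n)\,Q\,(r,r_1,\dots,r_n)^t .$$
*Then $(\alpha\otimes1\otimes1)(w)=(1\otimes1\otimes\alpha)(w)$ for all $\alpha\in\widehat V^*$, and $B\cong T(\widehat V)/\langle\partial_{x_i}w:0\le i\le n\rangle$.*

*(iii) $B$ is graded coherent.*

This is Theorem 0.1 of He, Van Oystaeyen and Zhang [HVZ], except that their part (iii) has a further hypothesis:

> $(\dagger)$ $M$ is standard, that is, $n$ is even and $r=\sum_{i\le n/2}[x_i,x_{n+1-i}]$, and there is an index $j$ such that $x_j^2$ occurs in none of $\delta(x_1),\dots,\delta(x_n)$.

The condition $n\geq2$ is implicit in [HVZ], where $A$ is 2-Calabi–Yau. In characteristic 2 we allow $M$ to have nonzero diagonal entries.

### Previous work

The motivating example is Smith's octonion algebra [Sm], whose coherence was proved by Piontkovski.

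The proof of (i) in [HVZ] starts from Zhang's resolution over $A$ [Z] and the Koszulity of Ore extensions. It computes Yoneda products on a mapping cone, then applies the theorem that a Koszul algebra is Calabi–Yau when its Yoneda algebra is graded symmetric. The shortest earlier route I know combines (ii) with a result of Berger and Solotar [BS, Corollary 1.2]: in characteristic zero, a graded Ore extension of $A$ defined by a cubic potential is 3-Calabi–Yau. That result rests on Koszulity, a Hilbert series criterion and the bimodule Koszul complex. More general results on the twisted Calabi–Yau property of Ore extensions are due to Liu, Wang and Wu [LWW] and to Shen and Guo [SG].

For (iii), [HVZ] uses $(\dagger)$ to map $B$ onto a polynomial ring in two variables. It finds an explicit free basis of the kernel by an induction and a comparison of Hilbert series. It then applies Piontkovski's criterion [Pi, Proposition 3.2], a variant of [Po, Proposition 3.3]: an algebra is graded left coherent if it has a graded ideal that is free as a right module and has left noetherian quotient. The criterion is proved in [Pi] by a spectral sequence and is extended in [Go]. I know of no other proof of (iii), and of none without $(\dagger)$.

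### What is new

1. **Coherence holds without $(\dagger)$, with a shorter proof.** We keep the Polishchuk–Piontkovski idea of a noetherian quotient, but use the commutator ideal of $A$, which does not depend on $\delta$. No explicit basis, Hilbert series, normal form for $M$ or spectral sequence is needed. The argument works for every invertible $M$ and every homogeneous derivation of positive degree (Proposition 3).

2. **The Calabi–Yau property needs no Koszul theory, Yoneda products or Hilbert series.** We use the standard self-dual complex of a potential [Gi, Bo, BS]. Its exactness is read off from one row and one column of a matrix, and neither involves $\delta$.

The calculation for (ii) is a rearrangement of the one in [HVZ]. None of the results quoted above is assumed below.

### Conventions and standard facts

Elements of $R^m$ are rows, and an arrow labelled by a matrix means right multiplication by that matrix, unless stated otherwise. Degree shifts are mostly suppressed.

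We use the Hilbert basis theorem in the following form: if $S$ is left noetherian and $\partial$ is a derivation of $S$, then $S[z;\partial]$ is left noetherian [MR, Theorem 1.2.9]. We also use the graded Nakayama lemma and two familiar consequences of it. Here $R$ is connected graded, and modules are graded right modules bounded below in degree.

**(F1)** *If $\operatorname{Tor}_1^R(U,\Bbbk)=0$, then $U$ is free.* Indeed, the kernel $K$ of a minimal free cover of $U$ has $K\otimes_R\Bbbk\cong\operatorname{Tor}^R_1(U,\Bbbk)=0$.

**(F2)** *A bounded complex $C$ of free modules is exact if $C\otimes_R\Bbbk$ is exact.* Indeed, if $C$ is exact below position $i$, then it splits there. Hence $H_i(C)\otimes_R\Bbbk\cong H_i(C\otimes_R\Bbbk)=0$, and $H_i(C)=0$.

## 2. The resolution of $\Bbbk$ over $A$

The first lemma is standard and the second is due to Zhang [Z]. We include short proofs. In this section $M$ is any invertible matrix.

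**Lemma 1.** *Let $T$ be the free algebra on the entries of $y=(y_1,\dots,y_m)^t$, and let $N$ be a $p\times m$ matrix of linear forms. Let $\mathfrak a$ be the ideal generated by the entries of $Ny$, and put $R=T/\mathfrak a$. Then the following sequence is exact:*
$$R^p\xrightarrow{\,N\,}R^m\xrightarrow{\,y\,}R\to\Bbbk\to0 .$$

*Proof.* Only exactness at $R^m$ needs proof. Suppose $f\in T^m$ and $fy\in\mathfrak a$. The ideal $\mathfrak a$ is the sum of $\sum_i\mathfrak ay_i$ and the left ideal generated by the entries of $Ny$. So $fy=uy+vNy$, where $u$ has entries in $\mathfrak a$ and $v\in T^p$. Since $T$ is a free algebra, $f=u+vN$. ∎

**Lemma 2.** *The following sequence is exact:*
$$0\to A\xrightarrow{\,x^tM\,}A^n\xrightarrow{\,x\,}A\to\Bbbk\to0. \tag{1}$$

*Proof.* By Lemma 1, only injectivity on the left remains. It suffices to show that if $a\in A_d$, $0\neq\ell\in V$ and $a\ell=0$, then $a=0$. We use induction on $d$, starting from $A_{-1}=0$.

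Write $\ell=cx$ with $c$ a nonzero scalar row. By Lemma 1, $ac=b\,x^tM$ for some $b\in A_{d-1}$. Since $n\ge2$, there is a nonzero scalar column $e$ with $ce=0$. Then $b\,(x^tMe)=0$, and $x^tMe$ is a nonzero element of $V$. By induction $b=0$. Hence $ac=0$, so $a=0$. ∎

## 3. The superpotential: proof of (ii)

Let $\tau$ be the rotation $v_1v_2v_3\mapsto v_2v_3v_1$ of $\widehat V^{\otimes3}$. Expanding $w$ and using $m_{ij}=-m_{ji}$ gives
$$w=-\sum_{i,j=1}^n m_{ij}\,(zx_ix_j+x_ix_jz+x_jzx_i)-u,\qquad u=\sum_{i,j=1}^n m_{ij}\,x_i\delta(x_j). \tag{2}$$
The first sum is visibly $\tau$-invariant. So is $u$, because
$$u-\tau u=\sum_{i,j} m_{ij}\bigl(x_i\delta(x_j)+\delta(x_i)x_j\bigr)=\delta(r)=0 .$$
Thus $\tau w=w$, which is the first assertion of (ii).

By the Leibniz rule, $B=T(\widehat V)/\langle r,r_1,\dots,r_n\rangle$. The elements $\partial_{x_i}w$ are the entries of $Q\,(r,r_1,\dots,r_n)^t$. As $Q$ is invertible, they generate the same ideal. ∎

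## 4. The Calabi–Yau property: proof of (i)

In this section indices run from $0$ to $n$. Write
$$w=\sum_{i,j,l} c_{ijl}\,x_ix_jx_l,\qquad N_{il}=\sum_j c_{ijl}\,x_j,\qquad \hat x=(z,x_1,\dots,x_n)^t .$$
By (ii), the coefficients $c_{ijl}$ are invariant under cyclic permutation of the indices, and the entries $\rho_i=\partial_{x_i}w$ of $N\hat x$ are defining relations of $B$. The terms of (2) that begin or end with $z$ show that
$$N=\begin{pmatrix}0&-x^tM\\-Mx&N'\end{pmatrix}$$
for some $n\times n$ block $N'$, which we shall not need to compute.

**Step 1. The following sequence is exact:**
$$0\to B\xrightarrow{\,\hat x^t\,}B^{n+1}\xrightarrow{\,N\,}B^{n+1}\xrightarrow{\,\hat x\,}B\to\Bbbk\to0. \tag{3}$$

It is a complex because, by cyclic invariance, the entries of $\hat x^tN$ are also the $\rho_i$. Lemma 1 gives exactness at the last three nonzero terms. The first map is injective because right multiplication by $z$ is injective.

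It remains to show that a row $(b_0,b)\in B\oplus B^n$ killed by $N$ is a left multiple of $\hat x^t$. Since $B$ is a free right $A$-module, (1) gives an exact sequence
$$0\to B\xrightarrow{\,x^tM\,}B^n\xrightarrow{\,x\,}B. \tag{4}$$
The first column of $N$ gives $bMx=0$. By (4), $bM=a\,x^tM$ for some $a\in B$, so $b=a\,x^t$. After subtracting $a\,\hat x^t$ from our row, we may assume $b=0$. The other columns of $N$ now give $b_0\,x^tM=0$, so $b_0=0$ by (4).

**Step 2. A bimodule resolution.** The algebra $E=B\otimes B^{\mathrm{op}}$ has the anti-involution $(a\otimes b)^*=b\otimes a$. Extend it to matrices by $(X^*)_{il}=(X_{li})^*$, so that $(XY)^*=Y^*X^*$. Define a column $D$ and a square matrix $H$ over $E$ by
$$D_i=x_i\otimes1-1\otimes x_i,\qquad H_{il}=N_{il}\otimes1+1\otimes N_{li}.$$
Clearly $H^*=H$. Using $c_{lji}=c_{ilj}$, we get
$$\begin{aligned}(HD)_i&=\sum_{j,l}c_{ijl}\,(x_jx_l\otimes1-x_j\otimes x_l)+\sum_{j,l}c_{ilj}\,(x_l\otimes x_j-1\otimes x_lx_j)\\&=\rho_i\otimes1-1\otimes\rho_i=0 .\end{aligned}$$
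Hence also $D^*H=(HD)^*=0$. So we have a complex of graded free left $E$-modules
$$P:\qquad 0\to E(-3)\xrightarrow{\,D^*\,}E(-2)^{n+1}\xrightarrow{\,H\,}E(-1)^{n+1}\xrightarrow{\,D\,}E\to0,$$
which is augmented by the multiplication map $E\to B$.

The augmented complex consists of free right $B$-modules. Applying $-\otimes_B\Bbbk$ sets each $1\otimes x_i$ to zero, and so gives (3), up to the sign of the first map. By (F2), $P$ is a resolution of $B$.

**Step 3. Self-duality.** The complex $\operatorname{Hom}_E(P,E)$ consists of column vectors. Its maps are left multiplication by $D$, $H$ and $D^*$, in that order. Since $H^*=H$, the map $v\mapsto v^*$ identifies it, term by term, with $P(3)$. Therefore
$$\operatorname{Ext}^i_E(B,E)=0\quad(i\ne3),\qquad \operatorname{Ext}^3_E(B,E)\cong B(3).$$
This identification turns right multiplication by $a\otimes b$ into left multiplication by $b\otimes a$. On $B$ the latter is $m\mapsto bma$, the standard right action of $a\otimes b$. So the last isomorphism is one of right $E$-modules, and (i) is proved. ∎

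## 5. Coherence: proof of (iii)

We prove a more general statement.

**Proposition 3.** *Let $M$ be any invertible $n\times n$ matrix with $n\ge2$, and let $\bar\delta$ be any homogeneous derivation of $A$ of degree $d\ge1$. Then $B=A[z;\bar\delta]$, with $\deg z=d$, is graded coherent.*

*Proof.* Let $J$ be the ideal of $A$ generated by all commutators. Then
$$S:=A/J=\Bbbk[x_1,\dots,x_n]/(q),$$
where $q$ is the commutative image of $r$. (If $M$ is alternating, then $q=0$.)

*The ideal $J$ is free as a right $A$-module.* By the resolution (1),
$$\operatorname{Tor}_1^A(J,\Bbbk)\cong\operatorname{Tor}_2^A(S,\Bbbk)\cong\{s\in S: sx_1=\dots=sx_n=0\}.$$
This space is zero: if $q$ divides the polynomials $fx_1$ and $fx_2$, then it divides their greatest common divisor $f$. So $J$ is free by (F1). In particular, $\operatorname{Tor}_2^A(S,-)=0$.

*The quotient $B/JB$ is a left noetherian ring.* Every derivation preserves $J$, since $\bar\delta[a,b]=[\bar\delta a,b]+[a,\bar\delta b]$. Hence $JB=\bigoplus_iJz^i$ is a two-sided ideal of $B$, and $B/JB$ is the Ore extension of $S$ by the induced derivation. The Hilbert basis theorem applies.

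*Conclusion.* Let $L$ be a finitely generated graded left ideal of $B$. Choose an exact sequence of graded $B$-modules
$$0\to K\to F\to L\to0$$
with $F$ free of finite rank. Since $B$ is a free left $A$-module,
$$\operatorname{Tor}_1^A(S,L)\cong\operatorname{Tor}_2^A(S,B/L)=0 .$$
So the natural map $K/JK\to F/JF$ is injective. It is a map of $B/JB$-modules with finitely generated target, so $K/JK$ is finitely generated. As $JK\subseteq B_{\geq1}K$, Nakayama's lemma shows that $K$ is a finitely generated $B$-module. Thus $L$ is finitely presented.

For right ideals, apply the same argument to $B^{\mathrm{op}}=A^{\mathrm{op}}[z;-\bar\delta]$, noting that $A^{\mathrm{op}}$ is defined by the invertible matrix $M^t$. ∎

This completes the proof of the Theorem.

**Example.** Removing $(\dagger)$ strictly enlarges the class of algebras, even up to isomorphism. For any even $n\ge2$, take $M$ standard and $\delta(x_i)=x_{n+1-i}^2$. Then
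$$\delta[x_i,x_{n+1-i}]=[x_{n+1-i}^2,x_{n+1-i}]+[x_i,x_i^2]=0 .$$
So $\delta(r)=0$, and $B$ is graded 3-Calabi–Yau and graded coherent. Its abelianization is $\Bbbk[z,x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, which has Krull dimension one. An algebra satisfying $(\dagger)$ maps onto the polynomial ring $\Bbbk[x_j,z]$, by sending the other $x_i$ to zero. Hence $B$ is not isomorphic to any algebra satisfying $(\dagger)$.
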